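\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\newtheorem{theorem}{}[section]
\newtheorem{lemma}[theorem]{}
\newtheorem{claim}[theorem]{}
\DeclareMathOperator{\pw}{pw}
\setlist{noitemsep}

\begin{document}

\title[A linear bound in Seymour's conjecture]{A linear bound in Seymour's conjecture on\\ $2$-connected graphs of large pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $2$-connected graph containing neither an apex-forest $H_1$ nor an outerplanar graph $H_2$ as a minor has pathwidth $O(|V(H_1)|+|V(H_2)|)$. This is optimal up to a constant factor. The existence of a bound was conjectured by Seymour, and proved by Dang and Thomas and by Huynh, Joret, Micek, and Wood. Earlier results combine to give a cubic bound.
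\end{abstract}

\maketitle

\section{Introduction}

A \emph{path-decomposition} of a graph $G$ is a sequence of vertex sets, called \emph{bags}, such that every edge lies within a bag and the bags containing any given vertex form a non-empty interval. The \emph{pathwidth} $\pw(G)$ is the least $k$ such that $G$ has a path-decomposition with bags of size at most $k+1$.

Robertson and Seymour~\cite{RS83} showed that excluding a forest as a minor bounds pathwidth. Bienstock, Robertson, Seymour, and Thomas~\cite{BRST} found the optimal bound.

\begin{theorem}\label{forest}
If $F$ is a forest and $\pw(G)\geq |V(F)|-1$, then $F$ is a minor of $G$.
\end{theorem}

More can be forced in a $2$-connected graph. An \emph{apex-forest} is a graph that becomes a forest on deleting some vertex, and an \emph{outerplanar} graph is one with a plane drawing in which a single face meets every vertex. The next statement was conjectured by Seymour in 1993 (see~\cite{Dean}). It was proved by Dang and Thomas~\cite{DT} and, independently, by Huynh, Joret, Micek, and Wood~\cite{HJMW}.

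\begin{theorem}\label{seymour}
Let $H_1$ be an apex-forest and let $H_2$ be outerplanar. Then the $2$-connected graphs with no $H_1$ minor and no $H_2$ minor have bounded pathwidth.
\end{theorem}

Let $n:=|V(H_1)|+|V(H_2)|$. The proof in~\cite{HJMW} shows that such a graph has no minor that is a complete binary tree of a certain height $O(n^2)$, and deduces the bound $2^{O(n^2)}$ from~\ref{forest}. A later result improves this. Groenland, Joret, Nadara, and Walczak~\cite{GJNW} proved that a graph of treewidth less than $t$ and pathwidth at least $th+2$ contains a subdivided complete binary tree of height $h+1$. Excluding $H_1$ gives treewidth $O(|V(H_1)|)$, by a theorem of Leaf and Seymour~\cite{LS} whose sharp form is due to Liu and Yoo~\cite{LY}. Together these give $O(|V(H_1)|\,n^2)$ in~\ref{seymour}, and we know of no better general bound.

Linear bounds are known for $2$-connected graphs with no long cycle~\cite{BJMMSS}, and for those with no large bond~\cite{BJS}. Excluding an apex-forest alone gives a linear bound on layered pathwidth~\cite{HLMR,CHJM}, but no bound on pathwidth.

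We prove a linear bound for all $H_1$ and $H_2$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for every apex-forest $H_1$ and every outerplanar graph $H_2$, every $2$-connected graph of pathwidth at least $c\,(|V(H_1)|+|V(H_2)|)$ has $H_1$ or $H_2$ as a minor.
\end{theorem}

This is optimal up to the value of $c$, which we have not tried to reduce. Indeed, if $H_1$ and $H_2$ both have $m\geq4$ vertices, then $K_{m-1}$ contains neither and has pathwidth $m-2$. Moreover, neither summand can be made sublinear, even when the other graph is fixed (see Section~\ref{sec:universal}).

Excluding a single graph $H$ bounds the pathwidth of $2$-connected graphs exactly when $H$ is an outerplanar apex-forest. For each such $H$ we obtain the correct order of magnitude.

\begin{theorem}\label{single}
If $H$ is an outerplanar apex-forest with $m\geq4$ vertices, then the maximum pathwidth of a $2$-connected graph with no $H$ minor lies between $m-2$ and $2cm$.
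\end{theorem}

The earlier proofs of~\ref{seymour} pass through a large binary tree. This cannot give~\ref{main}, since the height of that tree may be only logarithmic in the pathwidth. Instead we build $H_1$ and $H_2$ in rounds. For some $n$ determined by the graph, a round advances one of the two constructions by about $n$ vertices, and leaves $2$-connected pieces whose pathwidth has dropped by only $O(n)$. Our series and parallel splits play the part of the split and nested ears in~\cite{HJMW}, and an induction on graphs with two terminals is also used in~\cite{BJS}.

Section~\ref{sec:universal} introduces the graphs to be built and states the theorem that describes one round. Sections~\ref{sec:shores} and~\ref{sec:free} show how to set aside a subgraph of large pathwidth while keeping a haven. Sections~\ref{sec:apex} and~\ref{sec:outer} turn havens into apex-trees and outerplanar graphs. Section~\ref{sec:pieces} carries out one round, and Section~\ref{sec:proof} completes the proof.

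\section{Universality and Rooted Graphs}\label{sec:universal}

Graphs are finite and simple. We identify a vertex set with the subgraph it induces; connected sets are non-empty, and $\pw(\emptyset):=-1$. The set of vertices outside $X$ with a neighbour in $X$ is $N(X)$, and $N[X]:=X\cup N(X)$. We write $G/X$ for the result of contracting a connected set $X$ to one vertex. A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets} $B_v$, for $v\in V(H)$, such that $B_u$ and $B_v$ are adjacent whenever $uv\in E(H)$.

A \emph{rooted graph} is a graph with a distinguished oriented edge $xy$. One rooted graph is a \emph{rooted minor} of another if it has a model there in which the branch sets of its $x$ and $y$ contain the $x$ and $y$ of the host, respectively. To \emph{glue} a rooted graph onto an oriented edge, identify its root edge with that edge, respecting orientations and keeping the edge.

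In a \emph{binary tree} there is a root and each vertex has at most two children, which are ordered. A \emph{leaf} is a vertex with no child, and the tree is \emph{full} if no vertex has exactly one child. For $w\in V(T)$, let $T_w$ be the subtree rooted at $w$, and let $T^w$ be obtained from $T$ by deleting the proper descendants of $w$.

For a rooted tree $T$, let $T^+$ be obtained by adding an \emph{apex} $\infty$ adjacent to all vertices. The \emph{edge of} $w\in V(T)$ is $w\infty$, oriented towards $\infty$, and the root edge is the edge of the root. Let $T^-$ be the same graph with these orientations reversed.

For a full binary tree $T$, define $\nabla(T)$ as follows. If $T$ has one vertex, then $\nabla(T)$ is a single edge. Otherwise, take a triangle $xzy$ with root edge $xy$, and glue $\nabla(T_u)$ onto $xz$ and $\nabla(T_v)$ onto $zy$, where $u,v$ are the children of the root. The \emph{edge of} $w\in V(T)$ is the root edge of $\nabla(T_w)$. The edges of the leaves form a directed path from $x$ to $y$, which with $xy$ bounds the outer face.

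For each of these three constructions $\Phi$, the graph $\Phi(T)$ arises by gluing $\Phi(T_w)$ onto the edge of $w$ in $\Phi(T^w)$. Also, any rooted graph glued onto the edge of a vertex is a rooted minor of the result.

\begin{lemma}\label{universal}
An apex-forest with $m$ vertices is a minor of $T^+$ for some binary tree $T$ with at most $2m$ vertices. An outerplanar graph with $m$ vertices is a subgraph of $\nabla(T)$ for some full binary tree $T$ with at most $2m$ edges.
\end{lemma}

\begin{proof}
Extend the forest to a rooted tree with at most $m$ vertices, and replace each vertex having $d\geq3$ children by a path on $d$ vertices, each adopting one child. This proves the first statement. An outerplanar graph with $m\geq3$ vertices extends to a triangulated $m$-gon, which is $\nabla(T)$ for a tree $T$ with $2m-4$ edges. The case $m\leq2$ is trivial.
\end{proof}

If $T$ is the complete binary tree of height $\ell$, then $\nabla(T)$ and $T^+$ have pathwidth $\Omega(\ell)$; see~\cite{HJMW}. The former has no $K_{2,3}$ minor, and no fan on $2\ell+2$ vertices as a minor, since its bonds have at most $2\ell$ edges. The latter has no two disjoint cycles and no cycle of length greater than $2\ell+2$. Thus both summands in~\ref{main} are needed.

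A \emph{$q$-piece} is a $2$-connected rooted graph of pathwidth at least $q$. A rooted graph $G$ \emph{contains $\Phi(T)$ with a $q$-piece at $w$} if gluing some $q$-piece onto the edge of $w$ gives a rooted minor of $G$. Likewise, $G$ has a \emph{parallel $q$-split} if gluing two $q$-pieces onto a single root edge gives a rooted minor of $G$. It has a \emph{series $q$-split} if gluing $q$-pieces onto the two non-root edges of a triangle does so. A \emph{marked tree} $(T,w)$ is a binary tree $T$ with at least one edge, together with a leaf $w$.

One round of the construction is described by the following theorem, where $c_0:=10^{32}$.

\begin{theorem}\label{round}
Let $T_0$ be a binary tree with $a$ vertices, and let $G$ be a $2$-connected rooted graph with no $T_0^+$ minor and with $\pw(G)\geq c_0a$. Then there are integers $n\geq1$ and $q\geq\pw(G)-c_0n$ for which one of the following holds.
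\begin{enumerate}[label=\textup{(\Alph*)}]
\item $G$ has a parallel $q$-split. Moreover, for all marked trees $(T_1,w_1)$ and $(T_2,w_2)$ with at most $n$ edges each, $G$ contains $T_1^-$ with a $q$-piece at $w_1$, or $T_2^+$ with a $q$-piece at $w_2$.
\item $G$ has a series $q$-split. Moreover, for every full marked tree $(T,w)$ with at most $n$ edges, $G$ contains $\nabla(T)$ with a $q$-piece at $w$.
\end{enumerate}
\end{theorem}

\section{Havens and Shores}\label{sec:shores}

From now on, $k,s\geq1$ and $q\geq0$ are integers. We freely use that deleting a vertex lowers pathwidth by at most $1$, and that the pathwidth of a graph is attained on a component.

As in~\cite{AST}, a \emph{haven of order $k$} in $G$ assigns a component $\beta(Z)$ of $G-Z$ to each set $Z$ of fewer than $k$ vertices, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$. It is a \emph{$q$-haven} if all these components have pathwidth at least $q$. A graph is \emph{$(q,k)$-thin} if it has no $q$-haven of order $k$.

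A $q$-haven $\gamma$ in a minor of $G$ \emph{induces} a $q$-haven of the same order in $G$. It sends $Z$ to the component containing the branch sets of $\gamma(Z')$, where $Z'$ consists of the vertices whose branch sets meet $Z$. Hence thinness is preserved by taking minors. It is also preserved by increasing $q$.

A \emph{shore} of a connected graph $G$ is a set $D$ such that $D$ and $V(G)\setminus D$ are both connected. An \emph{entrance} of $D$ is a vertex of $D$ with a neighbour outside $D$. The following facts are immediate.
\begin{enumerate}[label=(S\arabic*)]
\item If $D$ is connected and $v\notin D$, then the complement of the component of $G-D$ containing $v$ is a shore. It contains $D$, and its neighbours lie in $N(D)$. We call it the \emph{filling} of $D$ away from $v$.
\item If $v$ is an entrance of a shore $D$, then every shore of $G[D]$ avoiding $v$ is a shore of $G$.
\item If $D,D'$ are disjoint shores avoiding $v$, then the component of $G-(D\cup D')$ containing $v$ is adjacent to both.
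\end{enumerate}

Our first goal is an analogue for thin graphs of the branching step in~\cite{GJNW}.

\begin{theorem}\label{branch}
If $G$ is connected and $(q,k)$-thin, $v\in V(G)$, and $\pw(G)\geq q+40k$, then $G$ has two disjoint shores that avoid $v$ and have pathwidth at least $q$.
\end{theorem}

Two lemmas are needed first.

\begin{lemma}\label{split}
If $\pw(G)\geq q+s$, then $G$ has a $q$-haven of order $s$, or $G-Z$ has two components of pathwidth at least $q$ for some $Z$ with $|Z|<s$.
\end{lemma}

\begin{proof}
For each such $Z$ there is at least one component of pathwidth at least $q$. If it is always unique, these components form a haven.
\end{proof}

\begin{lemma}\label{boundary}
Let $A\subseteq V(G)$ satisfy $\pw(A)-2|N(A)|\geq q+s$. Then $G[N[A]]$ has a $q$-haven of order $s$, or there is a connected set $D\subseteq A$ with $\pw(D)\geq q$ and $|N(D)|\leq6s$.
\end{lemma}

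\begin{proof}
Choose $D\subseteq A$ maximizing $\pw(D)-2|N(D)|$. Passing to a component, we may assume that $D$ is connected. Put $p:=\pw(D)\geq q+s$ and $b:=|N(D)|$, and suppose there is no haven as stated. By~\ref{split}, there is a set $Z$ with $|Z|<s$ such that $N[D]\setminus Z$ has two components of pathwidth at least $p-s$. One of them, say $C$, has at most $b/2$ vertices in $N(D)$. Then $\pw(C\cap D)\geq p-s-b/2$ and $N(C\cap D)\subseteq Z\cup(C\cap N(D))$. The choice of $D$ gives
\[
(p-s-b/2)-2(s+b/2)\leq p-2b,
\]
that is, $b\leq6s$.
\end{proof}

\begin{proof}[Proof of~\ref{branch}]
Call a shore \emph{good} if it avoids $v$, has pathwidth at least $q$, and has at most $6k$ neighbours. Suppose that any two good shores intersect. Take a maximal chain $D_1\subsetneq\dots\subsetneq D_m$ of good shores, possibly empty, and put $D_0:=\emptyset$ and $D_{m+1}:=V(G)\setminus\{v\}$. For $0\leq i\leq m$, choose $u_i\in D_{i+1}$ with a neighbour outside $D_{i+1}$, and let
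\[
A_i:=D_{i+1}\setminus(N[D_i]\cup\{u_i\}),\qquad Z_i:=N(D_i)\cup N(D_{i+1})\cup\{u_i\}.
\]
Then $N(A_i)\subseteq Z_i$ and $|Z_i|\leq13k$.

Suppose that $\pw(A_i)\geq q+27k$. By~\ref{boundary}, there is a connected set $E\subseteq A_i$ whose filling $E'$ away from $v$ is good. The set $(V(G)\setminus D_{i+1})\cup\{u_i\}$ is connected, contains $v$ and avoids $E$, so $E'\subsetneq D_{i+1}$. If $i\geq1$, then $D_i$ is connected, avoids $E$ and meets $E'$. So $D_i\subsetneq E'$, which also holds for $i=0$. This contradicts the maximality of the chain.

Thus $\pw(A_i)<q+27k$ for all $i$. The sets $A_i\cup Z_i=N[D_{i+1}]\setminus D_i$ form a path-decomposition of $G$. Replace each of them by an optimal path-decomposition of $A_i$ with $Z_i$ added to all bags. This shows that $\pw(G)<q+40k$, a contradiction.
\end{proof}

As a consequence, a few paths can be steered around a set of large pathwidth.

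\begin{lemma}\label{reroute}
Let $G$ be a $(q,k)$-thin graph with $j$ disjoint $U$--$W$ paths. Let $A$ be a connected set disjoint from $U\cup W$ with $\pw(A)\geq q+40jk$. Then $G-D$ has $j$ disjoint $U$--$W$ paths for some connected $D\subseteq A$ with $\pw(D)\geq q$.
\end{lemma}

\begin{proof}
Suppose the maximum number of disjoint $U$--$W$ paths in $G-A$ is $i<j$. No set of at most $i$ vertices separates $U$ from $W$ in $G/A$: if it contained the contracted vertex, we would get a smaller separator in $G-A$, and otherwise it would be a separator in $G$. So $G/A$ has $i+1$ disjoint $U$--$W$ paths, by Menger's theorem. One of them uses the contracted vertex, entering $A$ at $v$ and leaving at $v'$, say. By~\ref{branch}, $G[A]$ has a shore $A'$ avoiding both $v$ and $v'$ with $\pw(A')\geq\pw(A)-40k$. Routing through $A\setminus A'$ gives $i+1$ disjoint $U$--$W$ paths in $G-A'$. At most $j$ such steps are needed.
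\end{proof}

\section{Free Sets}\label{sec:free}

Let $\beta$ be a haven. A set $U$, of size at most the order of $\beta$, is \emph{free} if $\beta(Z)$ meets $U$ whenever $|Z|<|U|$. Equivalently, $|U\setminus\beta(Z)|\leq|Z|$ for all $Z$; to see this, consider $Z\cup(U\cap\beta(Z))$. So subsets of free sets are free. By Menger's theorem, two free sets of size $j$ are joined by $j$ disjoint paths. A free set remains free for the induced haven in a supergraph.

The aim of this section is to contract a shore of large pathwidth while keeping a constant fraction of a haven.

\begin{theorem}\label{extract}
Let $s\geq300$, and let $G$ be a connected $(q,k)$-thin graph with a $(q+6000k)$-haven $\beta$ of order $20s$. Let $U$ be free, with $1\leq|U|\leq12$. Then $G$ has a shore $D$ disjoint from $U$ with $\pw(D)\geq q$, such that $G/D$ has a $q$-haven of order $s$ for which $U$ together with the contracted vertex is free.
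\end{theorem}

We start with a standard uncrossing argument; compare~\cite{RS91}. A free set $W$ is \emph{tight} if $N(\beta(W))=W$ and $W\cup\{v\}$ is free for every $v\in\beta(W)$.

\begin{lemma}\label{core}
Let $U$ be free for a haven $\beta$ of order greater than $2|U|$. Then there is a tight set $W$ with $|W|=|U|$ and $\beta(W)\subseteq\beta(U)$, such that $U\cup\{v\}$ is free for every $v\in\beta(W)$. Moreover, there are $|U|$ disjoint $U$--$W$ paths in $(U\cup\beta(U))\setminus\beta(W)$.
\end{lemma}

\begin{proof}
Call $Z$ a \emph{cut} if $|Z|\leq|U|$ and $\beta(Z)\cap U=\emptyset$. The set $U$ is a cut, and every cut has size $|U|$. Choose a cut $W$ with $\beta(W)\subseteq\beta(U)$ and $C:=\beta(W)$ minimal. Since $N(C)\subseteq W$ is a cut, $N(C)=W$. If $|Z|\leq|W|$ and $\beta(Z)$ avoids $W$, then $\beta(Z)=\beta(Z\cup W)\subseteq C$, so $\beta(Z)=C$. Hence $W\cup\{v\}$ is free for each $v\in C$, and $W$ is tight.

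Let $Z$ be any cut, and put $C':=\beta(Z)$. If $E$ is $C\cap C'$ or $C\cup C'$, then $N(E)\subseteq W\cup Z$ and $\beta(W\cup Z)\subseteq E$, so $\beta(N(E))\subseteq E$. In particular $|N(C\cup C')|\geq|U|$. Since
\[
|N(C\cap C')|+|N(C\cup C')|\leq|N(C)|+|N(C')|\leq2|U|,
\]
the set $N(C\cap C')$ is a cut, and minimality gives $C\subseteq C'$. Thus $U\cup\{v\}$ is free for each $v\in C$.

Finally, take $|U|$ disjoint $U$--$W$ paths. Each meets $U$ only in its first vertex and $W=N(C)$ only in its last. As $W\subseteq U\cup\beta(U)$ and $U\cap C=\emptyset$, they lie in the required set.
\end{proof}

A family of disjoint connected sets is \emph{pinned at} a free set $U$ if its members avoid $\beta(U)$, cover $U$, and each contain exactly one vertex of $U$. Adding the paths from~\ref{core} to the members yields a family pinned at a tight set. We call this \emph{advancing} the family. The next lemma is the method of Leaf and Seymour~\cite{LS}, which goes back to~\cite{BRST,Diestel}, in the form we need.

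\begin{lemma}\label{sweep}
Let $F$ be a forest with one root in each component, and let $\beta$ be a haven in $G$ of order greater than $2|V(F)|$. Every pinned family indexed by the roots extends to a model of $F$ pinned at a tight set $W$.

Identify $V(F)$ with $W$ and put $K:=\beta(W)$. Let $G'$ be the minor of $G$ on $W\cup K$ consisting of $F$ and all edges of $G$ with an end in $K$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is connected, and every vertex of $W$ has a neighbour in $K$;
\item if $Z\subseteq V(G')$ and $|Z|<|W|$, then some connected subset of $K\setminus Z$ has at least $|W|-|Z|$ neighbours in $W\setminus Z$;
\item any disjoint sets $W_1,W_2\subseteq W$ of size $j$ are joined by $j$ disjoint paths in $G'[K\cup W_1\cup W_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the non-root vertices one at a time, parents first. To add a child of $u$, advance the family so that it is pinned at a tight set $W$. The vertex of $B_u\cap W$ has a neighbour $v\in\beta(W)$, and $\{v\}$ is the new branch set. The family is now pinned at $W\cup\{v\}$. Advance once more at the end.

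Tightness gives (a). For (b), take $C:=\beta(W\cup Z)$. Then $N(C)\subseteq W\cup Z$, and $|N(C)|\geq|W|$ since $\beta(N(C))=C$ avoids $W$. Finally, (c) follows from (b) and Menger's theorem.
\end{proof}

\begin{proof}[Proof of~\ref{extract}]
Put $q':=q+6000k$ and $j:=|U|$. Thinness implies $k>20s$. Let $W_0$ be the tight set given by~\ref{core} for $U$, and let $C:=\beta(W_0)$.

\begin{claim}\label{harmless}
There are a connected set $A\subseteq C$ with $\pw(A)\geq q'-7k$, and a $q$-haven of order $s$ in $G-A$ whose induced haven in $G$ agrees with $\beta$.
\end{claim}

\begin{proof}[Subproof]
Suppose that some connected $A\subseteq C$ with $\pw(A)\geq q'-7k$ avoids $\beta(Z)$, for some $Z$ with $|Z|\leq12s$. Then we get the required haven by sending $X$ to the component of $G-A-X$ containing $\beta(Z\cup X)$. So assume there are no such $A$ and $Z$.

By~\ref{split}, deleting fewer than $k$ vertices from $C$ leaves two components $A_1,A_2$ of pathwidth at least $q'-k$. They satisfy $|N(A_i)|\leq k+12\leq2k$. Apply~\ref{boundary} to each, with $q'-6k$ in place of $q$. If both yield sets $D_i\subseteq A_i$, then $D_1$ and $D_2$ are distinct components of $G-Z$ for $Z:=N(D_1)\cup N(D_2)$. One of them avoids $\beta(Z)$, contrary to our assumption.

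So we may assume that $G[N[A_2]]$, a subgraph of $G-A_1$, has a $(q'-6k)$-haven of order $s$. If the induced haven in $G$ agrees with $\beta$, take $A:=A_1$. Otherwise some subset of $N[A_2]\subseteq C\cup W_0$ of pathwidth at least $q'-6k$ avoids $\beta(Z)$, for some $Z$ with $|Z|<s$. Deleting $W_0$ and taking a component again contradicts our assumption.
\end{proof}

Write $\gamma$ for this haven, and for the havens it induces in supergraphs of $G-A$. Repeated use of~\ref{core} gives a set $W$ of size $j^2$ that is free in $G-A$. Partition it into sets $W_1,\dots,W_j$ of size $j$. In $G$, both $U$ and $W_i$ are free, so there are $j$ disjoint $U$--$W_i$ paths. Applying~\ref{reroute} once for each $i$, we get a connected set $D\subseteq A$ such that $G-D$ has $j$ disjoint $U$--$W_i$ paths for every $i$, and
\[
\pw(D)\geq q'-7k-40j^2k\geq q.
\]

Now $U$ is free in $G-D$. Indeed, if $|Z|<j$, then fewer than $j$ vertices of $W$ lie outside $\gamma(Z)$. So some $W_i$ lies in $\gamma(Z)$, and one of the $U$--$W_i$ paths avoids $Z$. In particular, $U$ lies in the component $\gamma(\emptyset)$ of $G-D$. Replace $D$ by its filling away from a vertex of $U$. Then $D$ is a shore, $\gamma$ is still a $q$-haven in $G-D$, and $U$ is still free there.

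Let $d$ be the contracted vertex of $G/D$, and let $Z\subseteq V(G/D)$ with $|Z|\leq j$. If $d\in Z$, then $\gamma(Z)$ meets $U$ by the previous paragraph. If $d\notin Z$, then $\gamma(Z)$ contains the image of $\beta(Z)$. This set meets $U\cup D$, because $U\cup\{v\}$ is free for $\beta$ when $v\in D\cap C$. Hence $U\cup\{d\}$ is free.
\end{proof}

\section{Finding Apex-Trees}\label{sec:apex}

A haven of large order yields a model of $T^+$ by~\ref{sweep}. The main work of this section is to obtain such a model with prescribed attachments.

\begin{theorem}\label{apex}
Let $T$ be a tree with at most $n$ vertices and root $r$, and let $w\in V(T)$. Let $G$ have a haven of order $1000n$ and a pinned family with at most $14$ members. Let $X,Y,X',Y'$ be members, distinct except that possibly $Y'=Y$. Then, after possibly exchanging $X'$ and $Y'$ in the case $Y'\neq Y$, there is a model of $T^+$ with $X\subseteq B_r$, $X'\subseteq B_w$ and $Y\cup Y'\subseteq B_\infty$.
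\end{theorem}

The path from $X$ to $X'$ may be long, and deleting it might destroy the haven. The next lemma shows that among many disjoint candidates, one does not.

\begin{lemma}\label{survive}
Let $S\subseteq V(G)$. Suppose that whenever $|Z|<6s$, some component of $G-Z$ contains more than two thirds of $S$. Let $P_1,\dots,P_{6s}$ be disjoint connected sets. Then some $G-P_i$ has a haven of order $s$ each of whose components contains more than a third of $S$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if it contains more than a third of $S$. Suppose that for each $i$ there is a set $Z_i$ with $|Z_i|<3s$ such that $G-P_i-Z_i$ has no large component. At most $6s(3s-1)<\binom{6s}{2}$ ordered pairs $(i,j)$ satisfy $Z_i\cap P_j\neq\emptyset$. So we may assume that $Z_1\cap P_2=Z_2\cap P_1=\emptyset$.

Let $K_1$ be the component of $G-P_1-Z_1$ containing $P_2$, and define $K_2\supseteq P_1$ symmetrically. Then $N(K_1\cup K_2)\subseteq Z_1\cup Z_2$. Some component $C$ of $G-(Z_1\cup Z_2)$ contains more than two thirds of $S$. By the choice of $Z_1$, it meets $P_1$. Hence $C\subseteq K_1\cup K_2$, although neither $K_1$ nor $K_2$ is large. This is a contradiction.

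So for some $H:=G-P_i$, deleting fewer than $3s$ vertices always leaves a large component. If $H-Z$ has just one large component whenever $|Z|<s$, we are done. Otherwise some such $H-Z$ has exactly two, say $C_1$ and $C_2$. For at least one $C_j$, deleting fewer than $s$ further vertices always leaves a large component in $C_j$. This component is unique, as $C_j$ contains less than two thirds of $S$. We obtain a haven in $C_j$, and hence in $H$.
\end{proof}

\begin{proof}[Proof of~\ref{apex}]
Apply~\ref{sweep} with the following forest, in which $x,y,x',y'$ are the roots corresponding to $X,Y,X',Y'$. Take a path $x_1\dots x_{2n}$ with $x_1=x$, and attach $108n$ leaves to each vertex of $\{x_{2n},x',y,y'\}$. All other roots are isolated. This forest has fewer than $500n$ vertices. It suffices to find the model in the resulting minor $G'$. Let $J$ be the subgraph of $G'$ induced by $K$ and the attached leaves.

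Call a path in $J$ \emph{red} if it runs from a leaf at $x_{2n}$ to a leaf at $x'$, and \emph{blue} if it runs from a leaf at $y$ to a leaf at $y'$. We may assume that there are $54n$ red and $54n$ blue paths, all disjoint. If $y\neq y'$, use~\ref{sweep}(c) to link the leaves at $x_{2n}$ and $y$ to those at $x'$ and $y'$, and exchange $x'$ and $y'$ if necessary. If $y=y'$, use~\ref{sweep}(c) for the red paths and take single leaves as blue paths.

Let $S$ be the set of first vertices of these blue paths. By~\ref{sweep}(b), we can apply~\ref{survive} in $J$ with $s=3n$. We get a red path $R$ and a haven $\gamma$ of order $3n$ in $J-R$ whose components each contain more than $18n$ vertices of $S$. Each $\gamma(Z)$ therefore contains a whole blue path, and is adjacent to $y$ and $y'$. Let $P$ be the path $x_1\dots x_{2n}Rx'$.

Take a largest matching $p_1u_1,\dots,p_ju_j$ with $j\leq n$ such that each $p_i$ is on $P$ and $\{u_1,\dots,u_j\}$ is free for $\gamma$. Suppose that $j<n$. Let $Z$ be the tight set given by~\ref{core} for $\{u_1,\dots,u_j\}$, and put $Z':=Z\cup\{p_1,\dots,p_j\}$, so that $|Z'|<2n$. By~\ref{sweep}(b), there is a path in $G'-Z'$ from $S\cap\gamma(Z)$ to $\{x_1,\dots,x_{2n}\}$ with interior in $K$. Its first vertex outside $\gamma(Z)$ is not in $J-R$, so it lies on $P$. The edge entering this vertex extends the matching, by~\ref{core}. This contradiction shows that $j=n$. Number the edges so that $p_1,\dots,p_n$ occur in order along $P$.

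Let $t_1\dots t_h$ be the path from $r$ to $w$ in $T$. Deleting its edges leaves a forest with roots $t_1,\dots,t_h$. By~\ref{sweep}, this forest has a model in $J-R$ with $u_i\in B_{t_i}$, pinned at a tight set $W'$. Put $B_\infty:=\gamma(W')\cup\{y,y'\}$. Divide $P$ into $h$ consecutive subpaths, the $i$th containing $p_i$, and add the $i$th to $B_{t_i}$. This is the required model.
\end{proof}

We also need a version in which the apex is already adjacent to every shore of large pathwidth. Let $\lambda:=10^{11}$.

\begin{theorem}\label{dominate}
Let $H$ be a connected $(q,\ell)$-thin graph, and let $v\in V(H)$. Let $\widehat H$ be obtained by adding a vertex $y$ that has a neighbour in every shore of $H$ that avoids $v$ and has pathwidth at least $q$. Let $T$ be a binary tree with $n$ vertices, root $r$ and a leaf $w$. If $\pw(H)\geq q+\lambda(2n+\ell)$, then $\widehat H$ has a model of $T^+$ with $v\in B_r$ and $y\in B_\infty$, such that some shore of $H$ of pathwidth at least $q$ is disjoint from the model and adjacent to $B_w$.
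\end{theorem}

\begin{proof}
Call a leaf \emph{heavy} if the path to it from the root always moves to a child with a largest subtree. If we append a path on $n$ new vertices to $w$, then its end is heavy, and the path can be contracted afterwards. So it suffices to prove the result for heavy $w$ under the weaker assumption $p:=\pw(H)\geq q+\lambda(n+\ell)$. We use induction on $n$.

Put $\mu:=10^5$, and let $k\geq1$ be least such that $H$ is $(p-\mu k,k)$-thin. Then $k\leq\ell$, so $p-\mu k\geq q$. Let $m:=\lceil k/10^6\rceil$, so that $\mu k\leq\lambda m$. Let $u$ be the last vertex on the path from $r$ to $w$ with $|V(T^u)|\leq m$.

\begin{claim}\label{top}
There are a model of $(T^u)^+$ with $v\in B_r$ and $y\in B_\infty$, and a shore $D$ of $H$ disjoint from the model and adjacent to $B_u$, such that $\pw(D)\geq p-\mu k+40k$.
\end{claim}

\begin{proof}[Subproof]
If $m=1$, then $u=r$. By~\ref{branch}, there are disjoint shores $D,D'$ avoiding $v$ of pathwidth at least $p-40k$. Take $B_\infty:=D'\cup\{y\}$, and let $B_r$ be given by (S3).

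Suppose that $m\geq2$. Then $h:=\lfloor k/2\rfloor\geq20\cdot1000(m+1)$, and $H$ has a $(p-\mu h)$-haven $\beta$ of order $h$. For each $z\in V(H)$, the set $\beta(\{z\})$ is a shore, so it contains $v$ or a neighbour of $y$. Hence $\widehat H$ is connected and $\{v,y\}$ is free for the induced haven. Also $\widehat H$ is $(p-\mu k,k+1)$-thin, since a haven $\gamma$ in $\widehat H$ gives the haven $Z\mapsto\gamma(Z\cup\{y\})$ in $H$.

Since $\mu(k-h)\geq40k+6000(k+1)$, we can apply~\ref{extract}. It gives a connected set $E\subseteq V(H)\setminus\{v\}$ with $\pw(E)\geq p-\mu k+40k$, and a haven of order $1000(m+1)$ in $\widehat H/E$ for which $v$, $y$ and the contracted vertex $d$ form a free set. Add a new leaf $u^*$ to $T^u$ at $u$, and apply~\ref{apex} with $X=\{v\}$, $X'=\{d\}$ and $Y=Y'=\{y\}$, so that $d\in B_{u^*}$.

Uncontract $E$, remove $B_{u^*}$ from the model, and let $D$ be its filling in $H$ away from $v$. Discard each component of $B_\infty\setminus\{y\}$ that is adjacent to no branch set of $T^u$. What remains of the model in $H$ is connected, contains $v$ and avoids $B_{u^*}$. So it avoids $D$.
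\end{proof}

If $u=w$, we are done. Otherwise $|V(T_t)|\leq n-m$ for each child $t$ of $u$, by the choice of $u$ and since $w$ is heavy. Apply~\ref{branch} in $H[D]$, avoiding a neighbour of $B_u$. By (S2), we get two disjoint shores of $H$ inside $D$, each of pathwidth at least
\[
p-\mu k\geq q+\lambda(n-m+\ell).
\]
By (S3), we may enlarge $B_u$ within the rest of $D$ so that it is adjacent to both.

Assign distinct shores to the children of $u$. For each child $t$, apply induction to $T_t$ in its shore, with a neighbour of $B_u$ in the role of $v$. Use the leaf $w$ if $w\in V(T_t)$, and any heavy leaf otherwise. The hypothesis on $y$ is inherited by (S2). The models meet only in $y$, so they combine into a model of $T^+$. The shore obtained for $w$ is a shore of $H$, again by (S2).
\end{proof}

\section{Finding Outerplanar Graphs}\label{sec:outer}

Chakravarti and Robertson~\cite{CR} characterized the triples of edges that lie in no common bond; see also Seymour~\cite{Seymour86}. The main obstruction is planar. In this section we prove a quantitative statement in the same spirit.

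\begin{theorem}\label{outer}
Let $O$ be a triangulated polygon with vertices $v_1,\dots,v_n$ in cyclic order, and let $1\leq j<n$. Let $G$ have a haven of order $1000n$ and a pinned family with at most $14$ members, including six distinct members $X_i,Y_i$ for $i=0,1,2$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are two disjoint connected sets, each of which contains one of $X_i,Y_i$ for every $i$.
\item There is a model of $O$ with $X_0\subseteq B_{v_1}$ and $Y_0\subseteq B_{v_n}$, in which $B_{v_j}$ and $B_{v_{j+1}}$ each contain one of $X_1,Y_1$.
\end{enumerate}
\end{theorem}

We use the two paths theorem of Seymour~\cite{Seymour80} and Thomassen~\cite{Thomassen}.

\begin{theorem}\label{twopaths}
Let $s_1,s_2,t_1,t_2$ be distinct vertices of a graph in which every non-empty set $A$ of other vertices has $|N(A)|\geq4$. Then there are disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths, or the graph can be drawn without crossings in a closed disc with $s_1,s_2,t_1,t_2$ on the boundary in this order.
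\end{theorem}

Consider a graph with four distinct \emph{terminals} $\mathsf w,\mathsf n,\mathsf e,\mathsf s$. A \emph{horizontal} is a $\mathsf w$--$\mathsf e$ path avoiding $\mathsf n$ and $\mathsf s$, and a \emph{vertical} is an $\mathsf n$--$\mathsf s$ path avoiding $\mathsf w$ and $\mathsf e$. The next lemma is familiar for graphs drawn in a disc; compare~\cite{RST}.

\begin{lemma}\label{grid}
Suppose that every horizontal meets every vertical, and that there are $g\geq2$ internally disjoint horizontals and $h\geq2$ internally disjoint verticals. Then the non-terminals contain a model of the grid with $g$ rows and $h$ columns, such that $\mathsf w,\mathsf n,\mathsf e,\mathsf s$ are adjacent to all branch sets on its left, top, right and bottom side, respectively.
\end{lemma}

\begin{proof}
Delete edges and non-terminals, and contract edges between non-terminals, for as long as two such families of paths exist. Every horizontal still meets every vertical. Fix two families in the final graph, and call their members \emph{rows} and \emph{columns}. Every edge is on a row or a column. Every non-terminal is on both: otherwise we could delete it, or contract it into a neighbouring non-terminal on its path. Moreover:
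\begin{equation}\label{chord}
\text{no edge of a row has both ends on one column, and vice versa,}
\end{equation}
since such an edge could be contracted.

We check that $|N(A)|\geq4$ for each connected set $A$ of non-terminals. If $|A|=1$, this follows from~\eqref{chord}. Otherwise we may assume that $A$ contains an edge of a row, and so meets two columns $Q,Q'$. Each row or column meeting $A$ leaves it in both directions, and so contains two vertices of $N(A)$. Suppose that $|N(A)|\leq3$. The row shows that $N(A)$ contains at most one of $\mathsf n,\mathsf s$. Hence $N(A)$ consists of one of these and non-terminals $a\in V(Q)$ and $a'\in V(Q')$, and an edge of $Q$ joins $a$ to $A$. Every row meeting $A$ contains $a$, so this edge violates~\eqref{chord}.

By~\ref{twopaths}, the graph can be drawn in a disc with $\mathsf w,\mathsf n,\mathsf e,\mathsf s$ in order on the boundary. Let $P_1,\dots,P_g$ be the rows in order from $\mathsf n$ to $\mathsf s$. By~\eqref{chord}, each column edge joins consecutive terms of $\mathsf n,P_1,\dots,P_g,\mathsf s$.

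Suppose some column has a subpath $uzu'$ with $u,u'$ on $P_i$ and $z$ on $P_{i+1}$, and choose $i$ least. By~\eqref{chord}, some vertex $v$ lies strictly between $u$ and $u'$ on $P_i$. By planarity, a column edge from $v$ to $P_{i+1}$ would end at $z$, which already has two column edges. Both column neighbours of $v$ therefore lie on the term preceding $P_i$. They are distinct, so $i>1$, and this contradicts the choice of $i$. Thus each column meets each row once, in order. The same holds with rows and columns exchanged, so the non-terminals form the required grid.
\end{proof}

\begin{proof}[Proof of~\ref{outer}]
Apply~\ref{sweep} with $6n$ leaves attached to each of the six roots $x_i,y_i$ corresponding to $X_i,Y_i$, and work in the resulting minor $G'$. Assume that (i) fails. Use~\ref{sweep}(c) to link the leaves at $x_0,y_0$ to those at $x_2,y_2$. After possibly exchanging $x_2$ and $y_2$, we get $3n$ internally disjoint \emph{red} $x_0$--$x_2$ paths and $3n$ internally disjoint \emph{blue} $y_0$--$y_2$ paths. Red paths avoid blue paths, and all of them avoid $S:=\{x_1,y_1\}$.

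Let $R$ and $B$ be any disjoint $x_0$--$x_2$ and $y_0$--$y_2$ paths avoiding $S$. We claim that $R$ separates $S$ from $B$, or $B$ separates $S$ from $R$. Contract $R$ and $B$ to two vertices. Since (i) fails, there are no two disjoint paths from $S$ to these vertices, so one vertex meets all such paths. By~\ref{sweep}(b), no single vertex of $G'$ separates $S$ from $\{x_0,y_0\}$. So the vertex is one of the contracted ones, which proves the claim.

Apply the claim to a red path $R$ and a blue path $B$. By symmetry, reversing the labelling of $O$ if necessary, we may assume that $R$ separates $S$ from $B$. As $G'$ is connected, there is then a path from $S$ to $x_0$ avoiding $B$. Fix $B$. By the claim, \emph{every} $x_0$--$x_2$ path avoiding $B\cup S$ separates $S$ from $B$.

Next, link $3n$ leaves at $x_1$ and $3n$ leaves at $y_1$ to the leaves at $y_0$. Extend these paths so that they run from $S$ to $y_0$, and stop each at its first vertex on $B$. Take their union with the red paths. In this graph, identify the vertices of $B$ to one vertex $\mathsf n$, identify those of $S$ to one vertex $\mathsf s$, and put $\mathsf w:=x_0$ and $\mathsf e:=x_2$. By~\ref{grid}, we obtain a grid with $3n$ rows and $6n$ columns, whose branch sets we contract.

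The vertex $\mathsf s$ has exactly $6n$ neighbours. Hence $3n$ columns are joined at the bottom to $x_1$, and the other $3n$ to $y_1$. Both types occur among the middle $4n$ columns. So we can select $n$ consecutive columns, numbered $1,\dots,n$ from the left, such that columns $j$ and $j+1$ have different types. Number the rows from the bottom.

Let the \emph{length} of an edge $v_av_b$ of $O$ be $|a-b|$. Let $B_{v_i}$ consist of column $i$ from row $1$ up to the row numbered by the greatest length of an edge at $v_i$. For each edge $v_av_b$ with $a<b$, add to $B_{v_a}$ the part of row $b-a$ strictly between columns $a$ and $b$. Since edges of $O$ do not cross, every edge at a vertex $v_i$ with $a<i<b$ is shorter than $v_av_b$. So these sets are disjoint, and they form a model of $O$.

Finally, join $x_0$ to $B_{v_1}$ along row $1$, and join $B$ to $B_{v_n}$ along column $n$. Add $x_1$ and $y_1$ to $B_{v_j}$ and $B_{v_{j+1}}$ in the appropriate order. This gives (ii).
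\end{proof}

\section{Finding Pieces}\label{sec:pieces}

This section is devoted to the proof of~\ref{round}. Let $G$, $T_0$ and $a$ be as in that statement, let $xy$ be the root edge, and put $p:=\pw(G)$ and $M:=100\lambda=10^{13}$. For $k\geq1$, consider the following two properties.
\begin{itemize}[leftmargin=3em]
\item[$(\mathrm H_k)$] $G$ has a $(p-Mk)$-haven of order $k$.
\item[$(\mathrm E_k)$] $G$ has a shore $D$ avoiding $x,y$ with $\pw(D)\geq p-Mk$, such that every shore of $G[D]$ of pathwidth at least $\pw(D)-Mk$ has a neighbour outside $D$.
\end{itemize}
Both fail for $k=2a+1$. Indeed, a haven of this order gives a $T_0^+$ minor by~\ref{sweep}. So $G$ is $(0,k)$-thin, and then $(\mathrm E_k)$ would give a $T_0^+$ minor by~\ref{dominate}, applied to $G[D]$ with the complement of $D$ contracted to one vertex.

Fix the least $k$ for which both properties fail, and put
\[
q:=p-2Mk,\qquad k_0:=10^{18},\qquad n:=\max\{1,\lfloor k/k_0\rfloor\},\qquad h:=\lfloor k/2\rfloor.
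\]
Then $q\geq2$ since $k\leq2a+1$, and $q\geq p-c_0n$ since $k\leq2k_0n$. We show that (A) or (B) holds for these $n$ and $q$. The failure of $(\mathrm H_k)$ says that $G$ is $(p-Mk,k)$-thin. The failure of $(\mathrm E_k)$ lets us turn shores into pieces, as follows.

\begin{lemma}\label{collapse}
Let $D_1,\dots,D_m$ be disjoint shores of $G$ that avoid $x,y$ and have pathwidth at least $p-Mk$. Then there is a $2$-connected graph $G^*$, rooted at $xy$, with a matching $e_1,\dots,e_m$ avoiding $x,y$, such that
\begin{itemize}
\item $G^*/e_1/\cdots/e_m=G/D_1/\cdots/D_m$, and
\item gluing suitable $q$-pieces onto $e_1,\dots,e_m$ gives a rooted minor of $G$.
\end{itemize}
Moreover, each $G[D_i]$ has a $2$-connected subgraph of pathwidth at least $q$.
\end{lemma}

\begin{proof}
Let $D:=D_i$. As $(\mathrm E_k)$ fails, $G[D]$ has a shore $C$ with $\pw(C)\geq q$ and $N(C)\subseteq D$. Since $G$ is $2$-connected, $D\setminus C$ contains two disjoint paths from entrances of $D$ to $N(C)$. Extend them to a partition of the connected set $D\setminus C$ into two connected sets. Contract these sets to the ends of an edge $e_i$.

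The set $C$ and the ends of $e_i$ now induce a $2$-connected graph. Indeed, both ends have a neighbour in the connected set $C$, and a cut vertex in $C$ would be a cut vertex of $G$. This is the $q$-piece. It is a minor of $G[D]$, and hence of a block of $G[D]$, which gives the last statement.

Now delete $C$. Neither end of $e_i$ is a cut vertex, since both have a neighbour in the connected set $V(G)\setminus D$. Any other cut vertex would have been one before. The other $D_j$ remain shores, so we can treat $D_1,\dots,D_m$ in turn.
\end{proof}

We call $e_1,\dots,e_m$ the \emph{special} edges of $G^*$.

\begin{lemma}\label{small}
$G$ has a parallel or a series $q$-split. If $n=1$, then \textup{(A)} or \textup{(B)} holds.
\end{lemma}

\begin{proof}
Apply~\ref{branch} to $G/xy$, avoiding the contracted vertex, and then apply~\ref{collapse}. This gives $G^*$ with two special edges $e_1,e_2$. Tutte~\cite{Tutte} proved that for each element of a connected matroid, its deletion or its contraction is connected. Applying this repeatedly to the cycle matroid of $G^*$ gives a minor in which $xy,e_1,e_2$ are all parallel or form a triangle. This yields the split.

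Two disjoint paths from $\{x,y\}$ to the ends of $e_1$ can be contracted to give a triangle containing $xy$ and $e_1$, with $e_1$ incident to $y$. So the second part of (A) holds when $n=1$. The second part of (B) is then vacuous.
\end{proof}

We may therefore assume that $k\geq k_0$. By the choice of $k$, one of $(\mathrm H_h)$ and $(\mathrm E_h)$ holds. These two cases are handled by~\ref{havencase} and~\ref{apexcase}, which complete the proof of~\ref{round}.

\begin{lemma}\label{havencase}
If $(\mathrm H_h)$ holds, then \textup{(A)} or \textup{(B)} holds.
\end{lemma}

\begin{proof}
The set $\{x,y\}$ is free, as $G$ is $2$-connected. We have $h\geq20^{11}\cdot2000n$ and $M(k-h)\geq11\cdot6000k$. So we can apply~\ref{extract} eleven times, each time adding the contracted vertex to the free set. We obtain disjoint shores $D_1,\dots,D_{11}$ of $G$ that avoid $x,y$ and have pathwidth at least $p-Mk$. The graph $G/D_1/\cdots/D_{11}$ has a haven of order $2000n$ for which $x$, $y$ and the eleven contracted vertices form a free set. Let $G^*$ be given by~\ref{collapse}, and let $\beta$ be the induced haven in $G^*$. Then
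\begin{equation}\label{rank}
\text{if $|Z|\leq12$, then $\beta(Z)$ contains $x$, $y$, or both ends of a special edge.}
\end{equation}

\begin{claim}\label{seven}
$G^*$ has a pinned family with at most $14$ members, and edges $f_0=xy,f_1,\dots,f_6$, each joining two distinct members. For $i\geq1$, the edge $f_i$ is special and meets a member that is not met by $f_0,\dots,f_{i-1}$.
\end{claim}

\begin{proof}[Subproof]
Start with $\{x\}$ and $\{y\}$. We add the edges in turn, with at most two new members each. To add $f_i$, advance the family so that it is pinned at a tight set $U$. By~\eqref{rank}, $\beta(U)$ contains both ends of a special edge $f_i=uv$. If $U\cup\{u,v\}$ is free, add the members $\{u\}$ and $\{v\}$.

Otherwise, add $\{u\}$ and advance the family to a tight set $W$. By~\ref{core}, $v\notin\beta(W)$. Let $P$ be the member containing $u$, let $z$ be its vertex in $W$, and let $L$ be the union of the other members. Identify $L$ to one vertex. This vertex does not separate $\{u,v\}$ from $\{z,L\}$, because of $P$. No other single vertex does so, because $G^*$ is $2$-connected.

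Hence $G^*$ has two disjoint paths from $\{u,v\}$, one ending at $z$ and avoiding $L$, and the other meeting $L$ only in its last vertex. They avoid $\beta(W)$, since they start outside it and meet $W$ at most in their last vertices. Replace $P$ by the first path, and add the second path to the member in which it ends. The new family is pinned at $W$.
\end{proof}

Let $X\ni x$ and $Y\ni y$ be the members met by $f_0$. The edge $f_1$ meets at most one of them. Apply~\ref{apex} with $X',Y'$ the members met by $f_1$, exchanging the roles of $X$ and $Y$ if $f_1$ meets $X$. A tree with at most $n$ edges has at most $2n$ vertices, so this gives the second part of (A). We may thus assume that $G$ has no parallel $q$-split. By~\ref{small}, it has a series $q$-split.

The edges $f_0,\dots,f_6$ form a forest $F$ on the members. We claim that $F$ has maximum degree at most $2$. Let $G'$ be the minor given by~\ref{sweep} for the edgeless forest on the members, with the edges of $F$ added. Write $x,y$ for the vertices corresponding to $X,Y$. Suppose that $z$ has three neighbours $z_1,z_2,z_3$ in $F$. By~\ref{sweep}(a), $G'-z$ is connected.

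If $z\in\{x,y\}$, then contracting $G'-z$ gives a parallel $q$-split. Otherwise, by~\ref{sweep}(c), $G'-z$ has two disjoint, possibly trivial, paths from $\{x,y\}$ to $\{z_1,z_2\}$. Extend them to a partition of $G'-z$ into two connected sets, and add $z$ to the set containing just one of $z_1,z_2,z_3$. Then $xy$ and two special edges run between the sets, again giving a parallel $q$-split. This proves the claim.

Each edge of $F$ thus meets at most two others. As $F$ has seven edges, $f_0$ lies in a matching of size three. Apply~\ref{outer} to the six members met by this matching. Outcome (i) would give a parallel $q$-split, so (ii) holds for every triangulated polygon with at most $2n$ vertices. This includes $\nabla(T)$ for every full marked tree $T$ with at most $n$ edges. Hence (B) holds.
\end{proof}

\begin{lemma}\label{apexcase}
If $(\mathrm E_h)$ holds, then \textup{(A)} holds.
\end{lemma}

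\begin{proof}
Let $(T_1,w_1)$ and $(T_2,w_2)$ be marked trees with at most $n$ edges, and hence at most $k$ vertices. We show that $G$ contains $T_1^-$ with \emph{two} $q$-pieces at $w_1$, or $T_2^+$ with two $q$-pieces at $w_2$. Contracting the tree then also gives a parallel $q$-split. Suppose that $G$ contains neither.

Let $D_0$ be a shore as in $(\mathrm E_h)$, with an entrance $v_0$. We construct sets $D_0\supseteq\dots\supseteq D_7$ and vertices $v_j\in D_j$ such that, for $0\leq j\leq6$:
\begin{itemize}
\item $D_{j+1}$ is a shore of $G[D_j]$ avoiding $v_j$;
\item $v_{j+1}$ has a neighbour in $D_j\setminus D_{j+1}$;
\item $\pw(D_{j+1})\geq\pw(D_j)-4\lambda k$.
\end{itemize}
Unless specified, $v_{j+1}$ is any such vertex. By (S2), $D_j$ is a shore of $G$, and of $G[D_i]$ for $i<j$. Since $28\lambda k\leq Mh$, all pathwidth thresholds used in the construction are at least $\pw(D_0)-Mh\geq p-Mk$, so thinness applies throughout.

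For a set $Q$ disjoint from $D_j$, call $(D_j,v_j)$ \emph{blocked for $Q$} if no $2$-connected subgraph of $G[D_j]$ of pathwidth at least $q$ is joined by two disjoint paths in $G[D_j]$ to $v_j$ and to $N(Q)$, respectively.

\begin{claim}\label{blocked}
Let $i\in\{0,3\}$, and suppose that $(D_i,v_i)$ is given. Then there are a partition $(X_i,Y_i)$ of $V(G)\setminus D_i$ and a choice of the next three pairs such that $(D_{i+2},v_{i+2})$ is blocked for $X_i$ and $(D_{i+3},v_{i+3})$ is blocked for $Y_i$.
\end{claim}

\begin{proof}[Subproof]
By $2$-connectivity, $G-D_i$ has two disjoint paths from $\{x,y\}$ to $N(D_i)$. Extend them to a partition of $V(G)\setminus D_i$ into connected sets $X_i\ni x$ and $Y_i\ni y$. One of these sets is adjacent to $v_i$; let $u\in D_i$ be adjacent to the other. By~\ref{branch}, we can choose $D_{i+1}$ avoiding both $v_i$ and $u$. Then $D_i\setminus D_{i+1}$ is adjacent to both $X_i$ and $Y_i$.

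Now let $(j,Q,Q',T,w)$ be first $(i+1,X_i,Y_i,T_1,w_1)$, and then $(i+2,Y_i,X_i,T_2,w_2)$. Put $q':=\pw(D_j)-3\lambda k$. Suppose some shore of $G[D_j]$ avoids $v_j$, has pathwidth at least $q'$, and has no neighbour in $Q$. Then we take it as $D_{j+1}$.

Otherwise, apply~\ref{dominate} to $G[D_j]$ and $v_j$, with $Q$ contracted to the added vertex. We get a model of $T^+$ in $D_j\cup Q$ with $Q\subseteq B_\infty$, and a shore $D$ of $G[D_j]$ with $\pw(D)\geq q'$ that is disjoint from the model and adjacent to $B_w$. Add the connected set $Q'\cup(D_i\setminus D_j)$, which is adjacent to $v_j$, to the branch set of the root.

Apply~\ref{branch} in $G[D]$, avoiding a neighbour of $B_w$. By (S2) and (S3), after enlarging $B_w$ we have two disjoint shores of $G[D_j]$ that avoid the model, are adjacent to $B_w$, and have pathwidth at least $q'-40k$. Pair each with one of its vertices adjacent to $B_w$. If neither pair is blocked for $Q$, then contracting the four paths into $B_w$ and $B_\infty$ gives two $q$-pieces at $w$, contrary to our assumption. So one of the pairs serves as $(D_{j+1},v_{j+1})$.
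\end{proof}

Apply~\ref{blocked} for $i=0$ and $i=3$, and obtain $D_7$ from~\ref{branch}. By~\ref{collapse}, $G[D_7]$ has a $2$-connected block $B$ with $\pw(B)\geq q$. Deleting the edges of $B$ from $G[D_7]$ leaves one component $C_z\ni z$ for each $z\in V(B)$. For $Q$ disjoint from $D_7$, let $\Pi(Q)$ be the set of $z\in V(B)$ such that $C_z$ is adjacent to $Q$. The sets $\Pi_j:=\Pi(D_j\setminus D_7)$ satisfy $\Pi_0\supseteq\dots\supseteq\Pi_6\neq\emptyset$.

Suppose that $j\leq6$ and $(D_j,v_j)$ is blocked for $Q$. Then
\begin{equation}\label{project}
\Pi(Q)=\emptyset,\quad\text{or}\quad\Pi(Q)=\Pi_j\text{ and }|\Pi_j|=1.
\end{equation}
Otherwise there are distinct $z\in\Pi(Q)$ and $z'\in\Pi_j$. Then $C_z$ contains a path from $z$ to $N(Q)$, and the connected set $C_{z'}\cup(D_j\setminus D_7)$ contains a path from $z'$ to $v_j$. These paths are disjoint, a contradiction.

By $(\mathrm E_h)$, the set $D_7$ has a neighbour in $X_0\cup Y_0$. So~\eqref{project} shows that $\Pi_2$ or $\Pi_3$ consists of one vertex $z$, and hence $\Pi_3=\dots=\Pi_6=\{z\}$. Applying~\eqref{project} for $j=5,6$ gives $\Pi(X_3)\cup\Pi(Y_3)\subseteq\{z\}$. Thus every edge leaving $D_7$ has an end in $C_z$. It follows that $z$ separates $B-z$ from $x$, which is impossible since $G$ is $2$-connected.
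\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

It remains to add up the rounds. A \emph{branch} of a binary tree $T$ is the subtree induced by the root, one child of the root, and all descendants of that child. Let $e(T)$ be the number of edges of $T$, and let $b(T)$ be the greatest number of edges in a branch, or $0$ if there is no branch. Define
\[
\varphi(T):=e(T)+b(T),\qquad\sigma(T):=e(T)-b(T).
\]
Note that $\varphi(T)\leq2e(T)$.

\begin{lemma}\label{potential}
Let $n\geq1$, and let $T$ be a binary tree with at least one edge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma(T)\geq n/2$, then $\varphi(T')\leq\varphi(T)-n/2$ for every subtree $T'$ of a branch.
\item If $\sigma(T)<n/2$, then there is a vertex $w$ with $1\leq e(T^w)\leq n$ such that $T^w=T$ or $\varphi(T_w)\leq\varphi(T)-n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\varphi(T')\leq2b(T)=\varphi(T)-\sigma(T)$. For (ii), walk down from the root, always to a child with a largest subtree. Let $w$ be the last vertex with $e(T^w)\leq n$. The second vertex of the walk qualifies, since $\sigma(T)+1\leq n$. If $w$ is a leaf, then $T^w=T$. Otherwise the next vertex $w'$ satisfies $e(T)-e(T_{w'})>n$, so $b(T_w)=e(T_{w'})+1\leq e(T)-n$. Hence $\varphi(T_w)\leq2e(T)-n=\varphi(T)+\sigma(T)-n$.
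\end{proof}

We can now prove a rooted form of~\ref{main}.

\begin{theorem}\label{rooted}
Let $T_0,T_1,T_2,T_3$ be binary trees, with $T_3$ full. Let $G$ be a $2$-connected rooted graph with no $T_0^+$ minor and with
\[
\pw(G)\geq c_0\bigl(|V(T_0)|+2\varphi(T_1)+2\varphi(T_2)+2\varphi(T_3)\bigr).
\]
Then $T_1^-$, $T_2^+$ or $\nabla(T_3)$ is a rooted minor of $G$.
\end{theorem}

\begin{proof}
Write $\Phi_1(T):=T^-$, $\Phi_2(T):=T^+$ and $\Phi_3(T):=\nabla(T)$. Take a counterexample with $\varphi(T_1)+\varphi(T_2)+\varphi(T_3)$ least. Each of $T_1,T_2,T_3$ has an edge, since a single edge is a rooted minor of $G$. Let $n$ and $q$ be given by~\ref{round}.

Every $q$-piece provided by (A) or (B) is a rooted minor of $G$. So it has no $T_0^+$ minor, and it has none of the $\Phi_i(T_i)$ as a rooted minor. Since $q\geq\pw(G)-c_0n$, minimality gives the following for $i=1,2,3$ and every binary tree $T'$, full if $i=3$:
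\begin{equation}\label{induct}
\text{if $\varphi(T')\leq\varphi(T_i)-n/2$, then $\Phi_i(T')$ is a rooted minor of each piece.}
\end{equation}

Let $I:=\{1,2\}$ if (A) holds, and $I:=\{3\}$ otherwise. Suppose first that $\sigma(T_i)\geq n/2$ for some $i\in I$. Then the root of $T_i$ has two children. If $i\leq2$, use~\ref{potential}(i) and~\eqref{induct} for the two branches of $T_i$, one in each piece of the parallel split. If $i=3$, use them for the subtrees rooted at the two children, one in each piece of the series split. In both cases $\Phi_i(T_i)$ is a rooted minor of $G$, a contradiction.

So~\ref{potential}(ii) gives a vertex $w_i$ of $T_i$ for each $i\in I$. By (A) or (B), there is an $i\in I$ such that $G$ contains $\Phi_i(T_i^{w_i})$ with a $q$-piece at $w_i$. Either $T_i^{w_i}=T_i$, or this piece has $\Phi_i((T_i)_{w_i})$ as a rooted minor by~\eqref{induct}. Again $\Phi_i(T_i)$ is a rooted minor of $G$, a contradiction.
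\end{proof}

\begin{proof}[Proof of~\ref{main}]
By~\ref{universal}, there are binary trees $T_0$ and $T_3$, with $T_3$ full, such that $H_1$ is a minor of $T_0^+$, $H_2$ is a subgraph of $\nabla(T_3)$, $|V(T_0)|\leq2|V(H_1)|$ and $e(T_3)\leq2|V(H_2)|$. Let $G$ be $2$-connected with neither $H_1$ nor $H_2$ as a minor, and root it at any edge. By~\ref{rooted} with $T_1=T_2=T_0$,
\[
\pw(G)<c_0\bigl(18|V(H_1)|+8|V(H_2)|\bigr).
\]
So we may take $c:=18c_0$.
\end{proof}

\begin{proof}[Proof of~\ref{single}]
The upper bound is~\ref{main} with $H_1=H_2=H$, and $K_{m-1}$ gives the lower bound.
\end{proof}

\end{document}
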